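\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}

\begin{document}

\title{Real structures on surfaces of class VII}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords : Real structure, surface of class VII, deformation, quasi-simplicity.}
\footnotetext{Classification AMS : 32J15, 14P25, 32G05.}}

\noindent{\bf Abstract :}

We classify up to deformation the real structures on compact complex surfaces
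of class VII, minimal or not. Each complex deformation class contains
finitely many real ones. When the fundamental group is infinite cyclic, the
second Betti number and the real part form a complete invariant. In general
these surfaces are not quasi-simple. For minimal surfaces, we show that the
suitably oriented topology of the involution determines the deformation class,
with exactly one series of exceptions.

\section*{Introduction}

A {\it real surface} is a pair $(X,c)$ made of a compact connected complex
surface and an antiholomorphic involution. The fixed locus $\R X$ of $c$ is its
{\it real part}. Two questions guide the study of real surfaces up to
deformation, see \cite{DK}, \cite{DIK}. Does a complex deformation class contain
only finitely many real ones? Is it {\it quasi-simple}, in the sense that
two of its real members are deformation equivalent as soon as they are
equivariantly diffeomorphic? Both answers are positive for rational surfaces,
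minimal ruled surfaces and minimal K\"ahler surfaces of Kodaira dimension zero,
while quasi-simplicity fails for some surfaces of general type. We refer to the
survey \cite{Kh} for these results.

We answer both questions for the surfaces {\it of class VII}, that is, with
$b_1=1$ and Kodaira dimension $-\infty$. These are the non-K\"ahler
counterparts of rational and ruled surfaces. Real non-K\"ahler surfaces have been
little studied. Frediani \cite{Fr} treated primary Kodaira surfaces. In class
VII, Khaled \cite{Khaled} classified real primary Hopf surfaces up to isomorphism
and up to diffeomorphism, Khaled and Teleman \cite{KT} observed that the Inoue
surfaces $S_M$ carry no real structure, and real structures on some Kato
surfaces appear in \cite{FP}. The classification of the underlying complex
surfaces was completed only recently, by the proof of the global spherical shell
conjecture in the preprints \cite{OAI}, \cite{Li}. We rely on it, see
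theorem \ref{thclass} and remark \ref{remgss}.

Our first result is the classification (see theorems \ref{thcyclic},
\ref{thgeneral} and corollary \ref{corfinite}).

\begin{theo}
\label{thintro1}
1. Two real surfaces of class VII with fundamental group $\Z$ are deformation
equivalent if and only if they have the same $b_2$ and homeomorphic real parts.

2. Two real surfaces of class VII with fundamental groups different from $\Z$
are deformation equivalent if and only if they have the same $b_2$ and there
is an admissible isomorphism between their orbifold fundamental groups.

3. Every deformation class of complex surfaces of class VII contains finitely
many real deformation classes.
\end{theo}

The surfaces of the second statement are blow-ups of Hopf or Inoue surfaces, and
their group $H^1(X;\Z)\cong\Z$ has a preferred generator $\ell$. An isomorphism
is {\it admissible} when it respects $\pi_1(X)$, the class $\ell$, the Euler
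characteristics of the components of $\R X$ and, in the Hopf case, the homotopy
class of a natural representation on $\C^2$. See \S\ref{subweights} for the
precise definition.

Our second result compares this classification with topology (see proposition
\ref{propexample} and theorem \ref{thtop}). For an odd integer $p\geq 3$, put
$\zeta=e^{2i\pi/p}$ and let $X_p^\pm$ be the quotient of $\C^2\setminus\{0\}$ by
the group generated by $\diag(\zeta,\zeta^{-1})$ and $\pm\frac12\,{\rm id}$, with
the real structure induced by complex conjugation.

\begin{theo}
\label{thintro2}
Let $X$ and $X'$ be minimal real surfaces of class VII with fundamental groups
different from $\Z$, related by an equivariant diffeomorphism which preserves the
orientation and the class $\ell$. Then either they are deformation equivalent, or
for some $p$ one of them deforms to $X_p^+$ and the other one to $X_p^-$.

The surfaces $X_p^+$ and $X_p^-$ are related by such a diffeomorphism and lie in
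the same complex deformation class, but in different real deformation classes.
In particular, quasi-simplicity fails in Kodaira dimension $-\infty$.
\end{theo}

By a {\it real family} we mean a proper holomorphic submersion
${\cal X}\to S$ with two-dimensional connected fibers, where $\cal X$ and $S$ are
complex manifolds carrying compatible antiholomorphic involutions. {\it Deformation
equivalence} is generated by isomorphisms and by the relation of being fibers of a
real family over the same component of $\R S$. Joining points by piecewise
analytic paths, one sees that it is enough to consider families over discs.
Along a path of $\R S$, a real family is equivariantly trivial as a smooth bundle.

The first section contains the deformations needed to get rid of Kato surfaces,
and a deformation through a Kato surface which turns a torus into a Klein bottle
in the real part of the minimal model. The second one deals with Hopf and Inoue
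surfaces. The two theorems are proved in the third one.

\section{Construction of some real deformations}

\subsection{Surfaces of class VII and their blow-ups}

A {\it Hopf surface} is a compact surface whose universal cover is
$\C^2\setminus\{0\}$. It is {\it primary} if its fundamental group is $\Z$.
The {\it Inoue surfaces} are the surfaces $S_M$, $S^+$, $S^-$ of \cite{In}.
A {\it Kato surface} is a minimal surface with $b_2>0$ containing an open set
which has connected complement and is biholomorphic to a neighborhood of the
unit sphere of $\C^2$.

\begin{theo}
\label{thclass}
A minimal surface of class VII is a Hopf or an Inoue surface if $b_2=0$
(\cite{Bo}, \cite{LYZ}, \cite{Te}), and a Kato surface if $b_2>0$
(\cite{OAI}, \cite[theorem 1.2]{Li}). $\square$
\end{theo}

\begin{rem}
\label{remgss}
The preprints \cite{OAI}, \cite{Li} are used only through this statement. Without
them, our results hold for blow-ups of Hopf, Inoue and Kato surfaces and for
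deformations through such surfaces.
\end{rem}

Class VII is stable under deformation. Its members have a negative definite
intersection form and a unique minimal model $X_{\min}$, see \cite{BHPV}. Two
distinct $(-1)$-curves $E,E'$ are disjoint. Indeed, otherwise $(E+E')^2\geq 0$,
so that $E+E'$ is rationally null-homologous, whereas $K_X\cdot(E+E')=-2$.
Hence a $(-1)$-curve of a real surface of class VII is either invariant or
disjoint from its conjugate. It follows that $X_{\min}$ is a real surface, from
which $X$ is obtained by successive blow-ups of real points and of pairs of
conjugate points. We call such a sequence a {\it real modification}. It induces a
bijection between the sets of components of the real parts.

\begin{lemma}
\label{lemblowup}
1. The deformation class of a real modification of a real surface $Y$ depends only
on $Y$, on the number of conjugate pairs, and on the number of real points blown up
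over each component of $\R Y$. It does not change when $Y$ moves in a real family
and these numbers are kept fixed.

2. Consider a real family of surfaces of class VII whose fundamental group is not
$\Z$. Near every real parameter, it is obtained from a real family of minimal
surfaces by blowing up successively real sections and pairs of disjoint conjugate
sections.
\end{lemma}

\noindent{\bf Proof :}

Let ${\cal X}\to S$ be a real family. The blow-ups of its fibers at one point
form a real family over $\cal X$. The blow-ups at two distinct points form a real
family over the complement of the diagonal in ${\cal X}\times_S{\cal X}$, with the
involution $(x,y)\mapsto(c(y),c(x))$. Now prescribe, for each step of a real
modification, whether its center is a conjugate pair or a point of a given real
component. The components of a real part are connected, and so is the complement
of the real part, which has codimension two. Hence the modifications following this
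prescription, over a path of $\R S$, are parametrized by a connected set of real
points of the base of a real family. Among them are the blow-ups of distinct points
of $Y$, for which the order of the steps is irrelevant. This proves the first part.

A $(-1)$-curve in a fiber extends to a unique family of $(-1)$-curves in the
nearby fibers \cite{Ko1}, and these can be contracted simultaneously \cite{FN}.
By uniqueness, this is compatible with the real structure. Let us contract in this
way the given real fiber onto its minimal model. Kato surfaces have fundamental
group $\Z$ \cite{Ka}, so this model has $b_2=0$ by theorem \ref{thclass}. The nearby
contracted fibers then have $b_2=0$ too, and are minimal. $\square$

\subsection{Deformations of real Kato surfaces}

We need three known properties of a Kato surface $X$.
\begin{itemize}
\item[(i)] It contains a cycle of rational curves, which carries a loop that is
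non-zero in $H_1(X;\Q)$, see \cite{Dl}, \cite{Na}.
\item[(ii)] It is the central fiber of a family over a disc whose other fibers are
blown-up primary Hopf surfaces \cite{Ka}.
\item[(iii)] It satisfies $H^2(X,T_X)=0$ \cite{Na}.
\end{itemize}
The family in (ii) has no reason to be real. We replace it by a general real
deformation.

\begin{prop}
\label{propkato}
Every real Kato surface is deformation equivalent to a real modification of a real
primary Hopf surface.
\end{prop}

\noindent{\bf Proof :}

Let ${\cal X}\to S$ be the Kuranishi family of $X$ \cite{Ku}, constructed from a
Hermitian metric for which $c$ is an isometry. By (iii), $S$ is a ball of
$H^1(X,T_X)$. The operators $\overline\partial$ and $\overline\partial^*$, the Green
operator and the bracket commute with the antilinear action $c_*$ on $T_X$-valued
forms. Hence $(x,s)\mapsto(c(x),c_*s)$ is antiholomorphic and the family is real.
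After shrinking $S$, it is complete at each of its points.

Call {\it necklace} a sequence $(f_i)_{i\in\Z/k}$, $k\geq1$, of holomorphic maps
$\C P^1\to{\cal X}$ such that $f_i(\infty)=f_{i+1}(0)$ and such that the loop made
of the paths $f_i|_{[0,\infty]}$ is non-zero in $H_1({\cal X};\Q)$. A necklace lies
in a fiber. Let $\Sigma\subset S$ be the set of parameters whose fiber contains one.
Every fiber is of class VII with fundamental group $\Z$, so its minimal model is a
primary Hopf surface or a Kato surface. In the first case the fiber contains no
necklace, since a Hopf surface contains no rational curve. In the second case it
contains one, in the preimage of the cycle given by (i). By (ii) and completeness,
every point of $\Sigma$ is therefore a limit of points of $S\setminus\Sigma$.

The holomorphic maps $\C P^1\to{\cal X}$ form a complex space for the compact-open
topology \cite{Do}, which has a countable basis. So the necklaces form a complex
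space with a countable basis, mapped holomorphically onto $\Sigma$. This space is a
countable union of complex manifolds on each of which the map has constant rank.
Since $\Sigma$ has empty interior, these ranks are less than $\dim S$. Thus $\Sigma$
is a countable union of locally closed complex submanifolds of positive codimension.
Each of them meets $\R S$ in a set of measure zero. Hence there is a point in
$\R S\setminus\Sigma$, and its fiber has the required form. $\square$

\subsection{From the torus to the Klein bottle}

Denote by $\sigma$ the complex conjugation of $\C^2$. If $L$ is a contracting real
matrix, then $\sigma$ induces a real structure on the Hopf surface
$Y_L=(\C^2\setminus\{0\})/\langle L\rangle$. Its real part
$(\R^2\setminus\{0\})/\langle L\rangle$ is a torus if $\det L>0$ and a Klein bottle if
$\det L<0$. This difference disappears after one blow-up.

\begin{prop}
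\label{propexchange}
There is a real family $(X_t)_{|t|<1/4}$ such that, for every real $t\neq0$, the
surface $X_t$ is the blow-up at one real point of $Y_L$, where
$L=\diag(\frac t3,\frac14)$.
\end{prop}

\noindent{\bf Proof :}

We use the gluing construction of \cite{Ka}. Let $B\subset\C^2$ be the open unit ball,
$\beta$ the blow-up of the origin of $\C^2$ and $\widehat B=\beta^{-1}(B)$. In the chart
where $\beta(u,v)=(uv,v)$, define an embedding $j_t:\overline B\to\widehat B$ by
$j_t(z_1,z_2)=(\frac{z_1}4,\frac{z_2}4+t)$. Remove $j_t(B)$ from the closure of
$\widehat B$ and identify neighborhoods of the two boundary spheres by $j_t\circ\beta$.
We get a holomorphic family of compact surfaces $X_t$ with Euler characteristic $1$.
Complex conjugation of all the coordinates makes it a real family.

Fix $t\neq0$ and put $F=\beta\circ j_t$. In the coordinates $x=z_1$,
$y=z_2-\frac{4t}3$, whose origin $o$ belongs to $B$, we have
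$$F(x,y)=\Big(\frac t3\Big(1+\frac{3y}{16t}\Big)x\,,\ \frac y4\Big).$$
Therefore $\varphi\circ F=L\circ\varphi$, where
$$\varphi(x,y)=\Big(x\prod_{n\geq2}\Big(1+\frac{3y}{4^nt}\Big)\,,\ y\Big).$$
The map $\varphi\circ\beta$ vanishes only at $\beta^{-1}(o)=j_t(o)$, a point which has
been removed. So it induces a holomorphic map $\psi:X_t\to Y_L$.

Let $U\subset\C^2$ be the open set where $y\neq0$ and $y\neq-4^nt/3$ for all $n\in\Z$.
It does not contain the center of $\beta$, and $F$, $\varphi$ and $L$ restrict to
automorphisms of $U$. An orbit of $F$ in $U$ tends to $o$ in positive time and to
infinity in negative time. As $F(B)\subset B$, it meets $B\setminus F(B)$ exactly once.
Hence $\psi$ is bijective over $U/\langle L\rangle$ and has degree one. It is thus a
composition of blow-ups, and of exactly one since $\chi(X_t)-\chi(Y_L)=1$. When $t$ is
real, $\psi$ is equivariant and the center is a real point. $\square$

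\section{Real structures on Hopf and Inoue surfaces}

As in \cite{CF}, \cite{Fr}, we use the {\it orbifold fundamental group} $\Pi$ of a real
surface $(X,c)$. It is the group of all lifts of ${\rm id}$ and $c$ to the universal
cover. Its holomorphic elements form the subgroup $\Pi^+=\pi_1(X)$ of index two. The
pair $(\Pi,\Pi^+)$ is unchanged by real modifications. A chain of real deformations and
isomorphisms from $X$ to $X'$, lifted to the universal covers, gives an isomorphism
$\theta:\Pi\to\Pi'$ with $\theta(\Pi^+)=\Pi'^+$. We say that $\theta$ is {\it induced
by a deformation}.

\subsection{Real Hopf surfaces}
\label{subhopf}

Let $X$ be a real Hopf surface. By Hartogs' theorem, the elements of $\Pi$ extend to
holomorphic or antiholomorphic automorphisms of $\C^2$ fixing $0$. Their differentials
at $0$ define a homomorphism
$$\rho:\Pi\to{\cal G},$$
where $\cal G$ is the group of linear and antilinear automorphisms of $\C^2$. Some
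subgroup of finite index of $\Pi^+$ is generated by a {\it contraction} $\gamma_0$, that
is, an automorphism whose iterates tend to $0$ uniformly on compact sets \cite{Ko2}.
We let $\ell$ be the generator of $H^1(X;\Z)={\rm Hom}(\Pi^+,\Z)$ which is positive on
$\gamma_0$.

The homomorphism $\det_\R\rho:\Pi\to\R_+^*$ has an infinite cyclic image and a finite
kernel $T$, which is the set of elements of finite order. So
$\Pi=T\rtimes\langle g\rangle$, where we choose $g$ with $\det_\R\rho(g)<1$. Put
$T^+=T\cap\Pi^+$. If $T\neq T^+$, we choose $g$ in $\Pi^+$. The action of the finite
group $T$ is linearizable near $0$. Hence $\rho$ is injective on $T$ and $\rho(T^+)$ acts
freely on $\C^2\setminus\{0\}$.

Let $Z$ be the centralizer of $\rho(T)$ in $GL_2(\C)$ and $Z^0$ its identity component.
We say that $\rho':\Pi\to{\cal G}$ is {\it homotopic} to $\rho$ if, after conjugating
$\rho'$ by an element of $GL_2(\C)$,
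$$\rho'|_T=\rho|_T\qquad\text{and}\qquad\rho'(g)\rho(g)^{-1}\in Z^0.$$
This is an equivalence relation, which does not depend on the choice of $g$.

\begin{prop}
\label{prophopf}
Let $X$, $X'$ be real Hopf surfaces and $\theta:\Pi\to\Pi'$ an isomorphism such that
$\theta(\Pi^+)=\Pi'^+$. Then $\theta$ is induced by a deformation if and only if
$\ell'\circ\theta=\ell$ and $\rho'\circ\theta$ is homotopic to $\rho$. Moreover, $X$
deforms to the real Hopf surface defined by the linear action $\rho$.
\end{prop}

\noindent{\bf Proof :}

$\Longleftarrow$ : Let $S\subset\C$ be an open set stable under conjugation. Suppose that
$\Pi$ acts on $\C^2\times S$ preserving $\{0\}\times S$, the elements of $\Pi^+$
holomorphically over the identity of $S$ and the other ones antiholomorphically over the
conjugation. Suppose that on each fiber, $T^+$ acts freely outside $0$ and $\gamma_0$ is a
contraction. The contractions are then locally uniform in the parameter, and
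$((\C^2\setminus\{0\})\times S)/\Pi^+\to S$ is a real family. We use this twice.

First, let $\gamma\in\Pi$ act on $\C^2\times\C$ by
$$(z,s)\mapsto(s^{-1}\gamma(sz),s)\quad\text{if }\gamma\in\Pi^+,\qquad
(z,s)\mapsto(\overline s^{\,-1}\gamma(sz),\overline s)\quad\text{otherwise.}$$
These formulas extend to $s=0$, where they give $\rho$. So we may assume that $X$ and
$X'$ are defined by linear actions.

Identify $\Pi'$ with $\Pi$ by $\theta$. After a linear change of coordinates, $\rho'=\rho$
on $T$ and $\rho'(g)=e^{A_1}\cdots e^{A_k}\rho(g)$, with $A_1,\dots,A_k$ in the Lie algebra
of $Z$. For real $s$, define a homomorphism $\rho_s$ by $\rho_s|_T=\rho|_T$ and
$$\rho_s(g)=e^{-Ks(1-s)}e^{sA_1}\cdots e^{sA_k}\rho(g).$$
For $K$ large enough, $\rho_s(\gamma_0)$ is a contraction for all $s\in[0,1]$. The matrix
of $\rho_s(\gamma)$ extends to a holomorphic function $M_\gamma(s)$. Let $\gamma$ act by
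$(z,s)\mapsto(M_\gamma(s)z,s)$ if $\gamma\in\Pi^+$, and by
$(z,s)\mapsto(M_\gamma(\overline s)\overline z,\overline s)$ otherwise. This is an action by
analytic continuation. Over a neighborhood of $[0,1]$, it gives a real family joining $X$
to $X'$.

$\Longrightarrow$ : Consider a real family over a disc with one fiber a Hopf surface. All
its fibers are Hopf surfaces, since they have $b_2=0$ and a virtually cyclic fundamental
group. We show that $\ell$ and the homotopy class of $\rho$ are constant near a real
parameter $s_0$. The finite cover of the family associated with $\langle\gamma_0\rangle$ is
a family of primary Hopf surfaces. By Wehler's theorem \cite{We}, a primary Hopf surface has
a versal deformation made of the quotients of $\C^2\setminus\{0\}$ by a holomorphic family
of contractions. So over a small disc $S$ centered at $s_0$, the universal cover of our
family is isomorphic to $(\C^2\setminus\{0\})\times S$, and $\gamma_0$ is a contraction on each
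fiber. In particular $\ell$ is constant. By Hartogs' theorem the action of $\Pi$ extends to
$\C^2\times S$, so that the representations $\rho_s$ depend continuously on the real parameter
$s$. The $\C$-linear map
$$A_s=\frac1{|T|}\sum_{\tau\in T}\rho_{s_0}(\tau)\rho_s(\tau)^{-1}$$
is close to the identity and conjugates $\rho_s|_T$ to $\rho_{s_0}|_T$. Then
$A_s\rho_s(g)A_s^{-1}\rho_{s_0}(g)^{-1}$ is an element of $Z$ close to the identity, hence an
element of $Z^0$. $\square$

\subsection{Two real Hopf surfaces with the same topology}

\begin{prop}
\label{propexample}
Let $p\geq3$ be odd. The surfaces $X_p^+$ and $X_p^-$ lie in the same complex deformation
class, and are related by an equivariant diffeomorphism preserving the orientation and $\ell$.
They are not deformation equivalent as real surfaces.
\end{prop}

\noindent{\bf Proof :}

Put $h=\diag(\zeta,\zeta^{-1})$. The quotients of $\C^2\setminus\{0\}$ by
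$\langle h,\lambda\,{\rm id}\rangle$, $0<|\lambda|<1$, form a connected complex family containing
both surfaces. The real linear maps
$$R_s(z_1,z_2)=(z_1\cos s-\overline z_2\sin s\,,\ z_2\cos s+\overline z_1\sin s)$$
form a one-parameter group of rotations commuting with $h$ and $\sigma$, and $R_\pi=-{\rm id}$.
Choose a smooth function $\tau$ on $\R_+^*$, vanishing near $1$, with $\tau(r/2)=\tau(r)+\pi$.
The diffeomorphism $\Phi(z)=R_{\tau(|z|)}(z)$ of $\C^2\setminus\{0\}$ commutes with $h$ and
$\sigma$ and satisfies $\Phi(z/2)=-\Phi(z)/2$. It induces the required diffeomorphism.

For both surfaces, $T=\langle h,\sigma\rangle$ is dihedral of order $2p$ and
$\Pi=T\times\langle g\rangle$, with $\rho^\pm(g)=\pm\frac12{\rm id}$. Since $p$ is odd, the center
of $\Pi$ is $\langle g\rangle$. So every isomorphism $\theta$ preserving $\ell$ maps $g$ to $g$.
As $\rho^-(g)$ is scalar, we have $\rho^-(\theta(g))\rho^+(g)^{-1}=-{\rm id}$ after any conjugation
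of $\rho^-$. But $Z$ is the group of invertible real diagonal matrices, and $-{\rm id}\notin Z^0$.
We conclude by proposition \ref{prophopf}. $\square$

\begin{rem}
The map $\Phi$ is the identity near the unit sphere, so it lifts to blow-ups centered there. By
lemma \ref{lemblowup}, the blown-up surfaces are still inequivalent. Thus quasi-simplicity fails
in class VII for every value of $b_2$.
\end{rem}

\subsection{Real Inoue surfaces}

The surfaces $S_M$ have no real structure, see \cite{KT}, so only the types $S^\pm$ concern us.
Let $\HH$ be the upper half-plane and $G$ the group of automorphisms of $\HH\times\C$ of the form
$$(w,z)\mapsto(\alpha w+a,\ \delta z+bw+e),\qquad
\alpha\in\R_+^*,\quad\delta\in\R^*,\quad a,b\in\R,\quad e\in\C.$$
It is normalized by $\sigma_0(w,z)=(-\overline w,\overline z)$. The conditions $\alpha=\delta=1$,
$e\in\R$ define a normal subgroup $N$, which is the real Heisenberg group. It acts simply
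transitively on each level set of $\im w$. In the coordinates $(a,b)$ on the abelianization
$N^{ab}$, an element of $G$ acts by $\diag(\alpha,\delta/\alpha)$ and $\sigma_0$ acts by $-{\rm id}$.
The centralizer of $N$ in $G$ is the group of translations $z\mapsto z+e$.

A surface of type $S^\pm$ is the quotient of $\HH\times\C$ by a group $\Pi^+$ generated by a lattice
$\Gamma\subset N$ and an element $g\in G$ which normalizes $\Gamma$, with $\alpha(g)<1$ and
$\delta(g)=\pm1$. It contains no curve \cite{In}. We call $\Pi^+$ an {\it Inoue group} and define
$\ell$ by $\ell(\Gamma)=0$, $\ell(g)=1$. Since $b_1=1$, the subgroup $\Gamma$ is determined by the
abstract group $\Pi^+$. The next lemma says that isomorphisms are affine, a fact for which we also
refer to \cite{KT}. We prove it in the form that we need.

\begin{lemma}
\label{lemaffine}
An automorphism $f$ of $\HH\times\C$ which conjugates an Inoue group onto an Inoue group belongs to
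$G$. Consequently, the orbifold fundamental group of a real Inoue surface is contained in
$G\cup G\sigma_0$.
\end{lemma}

\noindent{\bf Proof :}

By Liouville's theorem, $f(w,z)=(f_1(w),\delta(w)z+\varphi(w))$. The map $f$ conjugates the first
lattice onto the second one. So $f_1$ conjugates a non-trivial translation to a translation, and is
affine. The centers of the lattices are generated by real translations in $z$, so $\delta$ is a real
constant. Composing $f$ with an element of $G$, we may assume that $f(w,z)=(w,z+\varphi(w))$.

For every element $(a,b,e)$ of the first lattice, $\varphi(w+a)-\varphi(w)$ is then an affine function
with real coefficients. The numbers $a$ which occur form a non-zero subgroup of $\R$ stable under
multiplication by $\alpha(g)$, hence a dense one. So $\varphi''$ is constant, and
$\varphi(w)=\kappa w^2+b'w+e'$ with $\kappa,b'\in\R$. The coefficient of $w^2$ in $fgf^{-1}$ is
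$\kappa(\alpha(g)^2-\delta(g))$. It must vanish, so $\kappa=0$ and $f\in G$.

For the last statement, apply this to $\gamma\sigma_0$, where $\gamma\in\Pi\setminus\Pi^+$. This
automorphism conjugates $\sigma_0\Pi^+\sigma_0$ onto $\Pi^+$. $\square$

\begin{prop}
\label{propinoue}
Let $X$, $X'$ be real Inoue surfaces and $\theta:\Pi\to\Pi'$ an isomorphism such that
$\theta(\Pi^+)=\Pi'^+$. Then $\theta$ is induced by a deformation, up to an inner automorphism of
$\Pi'$, if and only if $\ell'\circ\theta=\ell$.
\end{prop}

\noindent{\bf Proof :}

Note that by lemma \ref{lemaffine}, the inner automorphisms of $\Pi'$ preserve $\ell'$.

$\Longleftarrow$ : By Malcev's rigidity theorem for lattices in nilpotent groups, $\theta|_\Gamma$ extends
to an automorphism $\Theta$ of $N$. On $N^{ab}$, it intertwines the actions of $g$ and $\theta(g)$. Both
contract the $a$-axis and expand the $b$-axis, so $\Theta$ acts on $N^{ab}$ by a diagonal matrix
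$\diag(\lambda,\mu)$. Composing $\theta$ with the conjugation by an element of $\Pi'\setminus\Pi'^+$ if
necessary, we get $\lambda>0$. Some element of $G$ then has the same action on $N^{ab}$. The
automorphisms of $N$ which are trivial on $N^{ab}$ are inner. Hence $\Theta$ is the conjugation by an
element of $G$, and replacing $X'$ by an isomorphic real surface, we may assume that $\theta$ is the
identity on $\Gamma$.

For $\gamma\in\Pi$, the element $\theta(\gamma)\gamma^{-1}$ of $G$ now centralizes $\Gamma$, hence $N$. So it is
a translation $z\mapsto z+\kappa(\gamma)$, and $\kappa:\Pi\to\C$ is a cocycle vanishing on $\Gamma$. The formulas
$$(x,s)\mapsto(\gamma(x)+(0,s\kappa(\gamma)),s)\quad\text{if }\gamma\in\Pi^+,\qquad
(x,s)\mapsto(\gamma(x)+(0,\overline s\kappa(\gamma)),\overline s)\quad\text{otherwise,}$$
therefore define an action of $\Pi$ on $(\HH\times\C)\times\C$. The quotient by $\Gamma$ is
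$(\Gamma\backslash N)\times\R_+^*\times\C$, where the middle coordinate is $\im w$, and $g$ multiplies this
coordinate by $\alpha(g)$. So the quotient by $\Pi^+$ is a real family over $\C$. Its fibers over $0$ and $1$
are $X$ and $X'$.

$\Longrightarrow$ : Consider a family over a disc with one fiber of type $S^\pm$. All its fibers are of this
type, since they have $b_2=0$ and the same fundamental group. The action of $\Pi^+$ on $\Gamma^{ab}\otimes\R$ is
the sum of two characters $\psi_1,\psi_2$, which depend only on the abstract group. On each fiber, one of them is
$\alpha$ and the other one is $\delta/\alpha$. We have to show that this labelling is constant.

Let $S_i$ be the set of parameters for which the universal cover of the fiber carries a non-zero holomorphic
$2$-form $\omega$ with $\gamma^*\omega=\psi_i(\gamma)^{-1}\omega$ for all $\gamma\in\Pi^+$. It is closed, by the
semicontinuity theorem. The form $dw\wedge dz$ shows that a parameter belongs to $S_i$ when $\psi_i=\delta/\alpha$.
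If it belonged to both sets, dividing the other form by $dw\wedge dz$ would give a non-constant holomorphic function
$u$ which $\Pi^+$ multiplies by constants. This function would have no zero, because the fiber contains no curve.
Then $du/u$ would be a non-zero closed holomorphic $1$-form on the fiber, in contradiction with $b_1=1$. So the
closed sets $S_1$ and $S_2$ partition the disc, and one of them is empty. $\square$

\section{Deformation classes of real surfaces of class VII}

\subsection{Weights and admissible isomorphisms}
\label{subweights}

Let $X$ be a real modification of a real Hopf or Inoue surface. It inherits from $X_{\min}$ the data $\Pi$, $\Pi^+$,
$\ell$, and $\rho$ in the Hopf case.

Every involution of $\Pi\setminus\Pi^+$ has a non-empty connected fixed locus in the universal cover of $X_{\min}$.
Indeed, in the Hopf case we can deform the action to a linear one, and this locus is a punctured plane. In the
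Inoue case, the involution is an affine transformation of a convex set. A point of the universal cover lying over
$\R X_{\min}$ is fixed by exactly one element of $\Pi\setminus\Pi^+$, which is an involution. Hence the components of
$\R X$ correspond bijectively to the conjugacy classes of involutions in $\Pi\setminus\Pi^+$.

The {\it weight} of such an involution is the opposite of the Euler characteristic of the corresponding component of
$\R X$. The components of $\R X_{\min}$ are aspherical with virtually solvable fundamental groups, so they are tori or
Klein bottles. The weight is thus the number of real points blown up over the component. For a given $X_{\min}$, all
systems of non-negative weights whose sum is at most $b_2$ and congruent to $b_2$ modulo two are realized.

Let $X'$ be a second surface of this kind. An isomorphism $\theta:\Pi\to\Pi'$ is called {\it admissible} if
\begin{itemize}
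\item[a.] $\theta(\Pi^+)=\Pi'^+$, $\ell'\circ\theta=\ell$ and $\theta$ preserves the weights,
\item[b.] when the minimal models are Hopf surfaces, $\rho'\circ\theta$ is homotopic to $\rho$.
\end{itemize}
Note that the group $\Pi$ tells whether $X_{\min}$ is a Hopf or an Inoue surface.

\subsection{The classification}

\begin{theo}
\label{thcyclic}
Two real surfaces of class VII with fundamental group $\Z$ are deformation equivalent if and only if they have the same
$b_2$ and homeomorphic real parts. The real parts which occur for a given $b_2$ are the connected sums of $j+2$
projective planes, where $0\leq j\leq b_2$ and $j\equiv b_2\pmod 2$, together with the torus and the empty set when $b_2$
is even.
\end{theo}

\noindent{\bf Proof :}

The conditions are clearly necessary. By theorem \ref{thclass}, proposition \ref{propkato} and lemma \ref{lemblowup}, it
suffices to consider real modifications of real primary Hopf surfaces. For these, $T^+$ is trivial.

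If $T$ is trivial, then $\Pi=\langle g\rangle$ and $Z=GL_2(\C)$ is connected. By proposition \ref{prophopf}, these Hopf
surfaces form one deformation class. It is represented by $g=\frac12\sigma$, and the real part is empty. Otherwise $T$ has
order two, and we can choose coordinates in which $\rho(T)=\langle\sigma\rangle$. Then $Z=GL_2(\R)$ contains $\rho(g)$, and
there are two deformation classes, according to the sign of $\det\rho(g)$. Their real parts are the torus and the Klein
bottle.

By lemma \ref{lemblowup}, the class of a real modification $X$ is determined by one of these three classes, by $b_2(X)$ and
by the number $j=-\chi(\R X)$ of real points blown up. If $j=0$, the real part of $X$ tells which of the three classes was
used. If $j\geq1$, the real part is the connected sum of $j+2$ projective planes. The last two classes then give equivalent
surfaces, by proposition \ref{propexchange} and lemma \ref{lemblowup}. $\square$

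\begin{theo}
\label{thgeneral}
Two real surfaces of class VII with fundamental groups different from $\Z$ are deformation equivalent if and only if they have
the same $b_2$ and there is an admissible isomorphism between their orbifold fundamental groups.
\end{theo}

\noindent{\bf Proof :}

By theorem \ref{thclass}, the minimal models are Hopf or Inoue surfaces. By the second part of lemma \ref{lemblowup}, a chain of
deformations from $X$ to $X'$ gives a chain of deformations from $X_{\min}$ to $X'_{\min}$, along which the weights are constant.
The induced isomorphism is admissible by propositions \ref{prophopf} and \ref{propinoue}.

Conversely, by the same propositions, an admissible isomorphism is induced, up to an inner automorphism, by a chain of
deformations from $X_{\min}$ to $X'_{\min}$. This chain takes each real component to a component of the same weight. Since
$b_2(X)=b_2(X')$, the numbers of conjugate pairs blown up are equal too. The first part of lemma \ref{lemblowup} concludes.
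$\square$

\begin{cor}
\label{corfinite}
Every deformation class of complex surfaces of class VII contains finitely many real deformation classes.
\end{cor}

\noindent{\bf Proof :}

The complex class determines $b_2$ and the group $\Pi^+$. If $\Pi^+\cong\Z$, apply theorem \ref{thcyclic}. Otherwise $\Pi^+$ is
polycyclic-by-finite, and the extensions of such a group by a given finite group fall into finitely many isomorphism classes
\cite[chapter 8]{Se}. So there are finitely many possible groups $\Pi$. Each of them has finitely many subgroups of index two, and
there are two choices for $\ell$. The weights form a function on a finite set, bounded by $b_2$. Finally, in the Hopf case, the
finite group $T$ has finitely many homomorphisms to $\cal G$ up to conjugation, and the real algebraic group $Z$ has finitely many
components. We conclude by theorem \ref{thgeneral}. $\square$

\subsection{When does the topology determine the deformation class?}

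A real modification of a real Hopf surface is said to be {\it of dihedral type} if, in some linear coordinates, $\rho(T)$ is
generated by $\sigma$ and a diagonal matrix.

\begin{theo}
\label{thtop}
Let $X$, $X'$ be real surfaces of class VII with fundamental groups different from $\Z$, and $f:X\to X'$ an equivariant
diffeomorphism preserving the orientation and the class $\ell$.

1. If $X$ is not of dihedral type, then $X$ and $X'$ are deformation equivalent.

2. If $X$ is of dihedral type and $\chi(\R X)=0$, then $X$ and $X'$ are deformation equivalent, unless for some odd $p\geq3$ one of
the two minimal models deforms to $X_p^+$ and the other one to $X_p^-$.
\end{theo}

Minimal surfaces satisfy $\chi(\R X)=0$, so theorem \ref{thintro2} follows from this statement and proposition \ref{propexample}.

\medskip
\noindent{\bf Proof :}

A lift $\Phi:\widetilde X\to\widetilde X'$ of $f$ to the universal covers defines an isomorphism $\theta:\Pi\to\Pi'$ which satisfies
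condition a of \S\ref{subweights}. In the Inoue case it is admissible, and we are done. In the Hopf case, we may assume after a
deformation that $X$ and $X'$ are blow-ups at distinct points of the surfaces defined by $\rho$ and $\rho'$. Then $\widetilde X$ and
$\widetilde X'$ are blow-ups of $\C^2\setminus\{0\}$ along discrete sets. Since $f$ preserves $\ell$, the map $\Phi$ sends the end at $0$ to
the end at $0$. We write $\rho'$ for $\rho'\circ\theta$, and we compare it with $\rho$ in four steps.

\medskip
\noindent{\bf First step :} {\it We may assume that $\rho'|_T=\rho|_T$.}

Choose Hermitian norms on $\C^2$ invariant under $\rho(T)$ and $\rho'(T)$. Let $\Sigma\subset\widetilde X$ and
$\Sigma'\subset\widetilde X'$ be spheres for these norms, centered at $0$ and avoiding the exceptional curves. If $\Sigma'$ is small enough,
$\Sigma$ and $\Phi^{-1}(\Sigma')$ bound a compact domain of $\widetilde X$. Glue to it the two balls of $\C^2$ bounded by $\Sigma$ and
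$\Sigma'$, the first one with the reversed orientation. We get a closed oriented manifold $W$ on which $T^+$ acts with two fixed points,
and freely elsewhere. As the domain is bounded by two spheres, $W$ is simply connected and $H_2(W;\R)$ embeds isometrically in
$H_2(\widetilde X;\R)$. So its intersection form is negative definite.

Let $h\in T^+\setminus\{1\}$. The Lefschetz formula shows that $h$ has trace zero on $H_2(W;\R)$, so its equivariant signature is zero. By the
$G$-signature formula \cite{AB},
$$\cot\frac{\vartheta_1}2\cot\frac{\vartheta_2}2=\cot\frac{\vartheta'_1}2\cot\frac{\vartheta'_2}2,$$
where $e^{i\vartheta_1},e^{i\vartheta_2}$ and $e^{i\vartheta'_1},e^{i\vartheta'_2}$ are the eigenvalues of $\rho(h)$ and $\rho'(h)$. By a theorem of
Atiyah, Bott and Milnor, a real representation of a finite cyclic group which is free outside $0$ is determined by this function of $h$
(see \cite[\S7]{AB}, proof of theorem 7.27). So the real representations $\rho$ and $\rho'$ have the same character on $T^+$. On
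$T\setminus T^+$ both characters vanish, since an antilinear map has real trace zero. Hence there is a real linear isometry $A$ intertwining
$\rho|_T$ and $\rho'|_T$.

If $T^+$ has no element of order greater than two, it acts by $\pm{\rm id}$. Up to conjugation in $GL_2(\C)$, there is one antilinear map with
square ${\rm id}$ and one with square $-{\rm id}$, so the claim is clear. Otherwise, for some $h$ the above product is non-zero. It changes sign
with the orientation, so $A$ preserves the orientation.

Let $J$ be the multiplication by $i$ and $J'=A^{-1}JA$. These are orthogonal complex structures on $\R^4$ defining the same orientation. So they are
the left multiplications by two imaginary unit quaternions. Both commute with $\rho(T^+)$ and anticommute with $\rho(T\setminus T^+)$. If
$J'\neq-J$, then $Q=1-JJ'$ is a non-zero quaternion which commutes with $\rho(T)$, and $QJ'=JQ$. Thus $AQ^{-1}$ is a $\C$-linear intertwiner. If
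$J'=-J$, then $A$ is antilinear. Choose $\gamma\in\Pi\setminus\Pi^+$ and replace $\Phi$ by $\theta(\gamma)\circ\Phi$, which amounts to replacing $f$ by
$c'\circ f$. Then $\rho'(\gamma)A$ is a $\C$-linear intertwiner for the new representation. This proves the first step.

From now on, we regard $T$ as a subgroup of $\cal G$ and put
$$\varepsilon=\rho'(g)\rho(g)^{-1}\in Z.$$
If $\varepsilon\in Z^0$, then $\theta$ is admissible. We will also use the following remark.
\begin{itemize}
\item[$(*)$] If $-{\rm id}\in T^+$ and $-\varepsilon\in Z^0$, then there is an admissible isomorphism.
\end{itemize}
Indeed, $-{\rm id}$ is then central in $\Pi$. Compose $\theta$ with the automorphism of $\Pi$ which is the identity on $T$ and multiplies $g$ by $-{\rm id}$.
This changes $\varepsilon$ into $-\varepsilon$. Condition a is preserved, since all the involutions lie in $T$.

\medskip
\noindent{\bf Second step :} {\it Proof of the first statement.}

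The group $Z$ is the group of units of the semisimple real algebra $\cal A$ of complex matrices commuting with $T$. If $T=T^+$, this is a complex algebra and
$Z$ is connected. Otherwise, $\cal A$ is a real form of the algebra of matrices commuting with $T^+$.

Suppose in this case that $\cal A$ contains an idempotent other than $0$ and $1$. Then $T$ preserves two complementary complex lines, so $T^+$ is diagonal. It is
cyclic because it acts freely outside $0$. An element of $T\setminus T^+$ is antilinear and of finite order on each line, hence equal to $\sigma$ in suitable
coordinates. So $X$ is of dihedral type.

If $X$ is not of dihedral type, $\cal A$ is thus $\R$, $\C$ or the algebra of quaternions. In the last two cases $Z$ is connected. In the first one $Z=\R^*$ and
$T^+$ acts irreducibly on $\C^2$. It then has even order, so it contains an involution, which must be $-{\rm id}$. We conclude by $(*)$.

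\medskip
\noindent{\bf Third step :} {\it Reduction of the second statement to a normal form.}

Now $T$ is generated by $\sigma$ and $h=\diag(\zeta,\zeta^q)$, where $\zeta=e^{2i\pi/p}$, $p\geq2$ and $q$ is prime to $p$. The group $Z$ is $GL_2(\R)$ if
$q\equiv1\pmod p$, and the group of invertible real diagonal matrices otherwise. The fixed loci in $\C^2\setminus\{0\}$ of the $p$ involutions of $T\setminus T^+$ are
disjoint punctured planes $F_j$, $j\in\Z/p$, with $F_0=\R^2\setminus\{0\}$. Since $\chi(\R X)=\chi(\R X')=0$, all the weights vanish. So no point of these planes is blown
up, and we regard them as subsets of both $\widetilde X$ and $\widetilde X'$. Each of them is preserved by $\Phi$.

Let $s_j=\pm1$ be the action of $\Phi$ on $H_1(F_j;\Z)$. As $\Phi$ preserves the ends, it multiplies the orientation of $F_j$ by $s_j$. As it preserves the orientation of
$\widetilde X$, it also multiplies the meridian of $F_j$ by $s_j$. For $i\neq j$ the two planes are complementary in $\R^4$, so a generator of $H_1(F_i;\Z)$ is homologous in
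$\widetilde X\setminus F_j$ to this meridian, up to sign. Hence $s_i=s_j$, and $\Phi$ acts on $\bigoplus_jH_1(F_j;\Z)$ by a scalar $s$. On the planes we have
$\Phi\circ\rho(g)=\varepsilon\rho(g)\circ\Phi$. So $\varepsilon$ acts trivially on $H_1(F_0;\Z)$, which means that $\det\varepsilon>0$.

We are therefore done unless $q\not\equiv1$ and $-\varepsilon\in Z^0$, which we now assume. By $(*)$, we may also assume that $p$ is odd. The involutions of $T$ are then
conjugate under $T^+$, so we can choose $g$ commuting with $\sigma$. The matrix $\rho(g)$ is real and normalizes $T^+$, hence it is diagonal or antidiagonal. In the second case
it is conjugated to $-\rho(g)$ by $\diag(1,-1)\in Z$, so that $\rho'$ is homotopic to $\rho$. In the first case, after deforming $X$ and $X'$ and exchanging them if necessary,
we have
$$\rho(g)=\tfrac12\diag(1,\eta),\qquad\rho'(g)=-\rho(g),\qquad\eta=\pm1.$$
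Composing $\Phi$ with $\diag(1,-1)$, which replaces $X'$ by an isomorphic surface, we may also assume that $s=1$.

\medskip
\noindent{\bf Fourth step :} {\it In this situation, $q\equiv-1\pmod p$.}

Write $g$ and $g'$ for $\rho(g)$ and $\rho'(g)$, and number the planes so that
$F_j=\{(\zeta^jx,\zeta^{qj}y)\,|\,(x,y)\in\R^2\setminus\{0\}\}$. Let $b_j:F_j\to\R/2\pi\Z$ be the polar angle of $(x,y)$. Let $a_j$ be the polar angle of
$(\im(\zeta^{-j}z_1),\im(\zeta^{-qj}z_2))$, regarded as a function on $\widetilde X\setminus F_j$ or on $\widetilde X'\setminus F_j$. We have
$$a_j\circ g=\eta a_j,\qquad a_j\circ g'=\eta a_j+\pi,$$
and the same relations for $b_j$. Since $s=1$, the functions $a_j\circ\Phi-a_j$ and $b_j\circ\Phi-b_j$ have continuous real lifts $d_j$ and $e_j$. From
$\Phi\circ g=g'\circ\Phi$ we get odd integers $n_j$, $m_j$ such that
$$d_j\circ g=\eta d_j+\pi n_j,\qquad e_j\circ g=\eta e_j+\pi m_j.$$

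Let $i\neq j$. On $F_i$, the function $a_j$ is the polar angle of
$\big(x\sin\frac{2\pi(i-j)}p,\,y\sin\frac{2\pi q(i-j)}p\big)$. Hence
$$a_j|_{F_i}=\lambda_{ij}b_i+r_{ij},\qquad
\lambda_{ij}={\rm sign}\Big(\sin\frac{2\pi(i-j)}p\,\sin\frac{2\pi q(i-j)}p\Big),$$
where $r_{ij}$ is a continuous real function on $F_i$, invariant under all non-zero real homotheties. In particular $r_{ij}\circ g'=r_{ij}\circ g$, and this function differs from
$\eta r_{ij}$ by a constant. So $u_{ij}=r_{ij}\circ\Phi-r_{ij}$ satisfies $u_{ij}\circ g=\eta u_{ij}$. As $F_i$ is connected, there is an integer $k_{ij}$ such that
$$d_j-\lambda_{ij}e_i-u_{ij}=2\pi k_{ij}\quad\text{on }F_i.$$
Composing this equality with $g$ gives $n_j-\lambda_{ij}m_i=2(1-\eta)k_{ij}$, which is a multiple of four. Hence $\lambda_{ij}=\mu_i\nu_j$, where $\mu_i,\nu_j\in\{\pm1\}$ are the
residues of $m_i$, $n_j$ modulo four.

But $\lambda_{i+1,j+1}=\lambda_{ij}$, so $\mu_i\mu_{i+1}=\nu_j\nu_{j+1}$ whenever $i\neq j$. As $p\geq3$, all these products are equal to the same sign. The $p$-th power of this sign is
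$\prod_i\mu_i^2=1$, and $p$ is odd. So $\mu$, $\nu$ and $\lambda$ are constant. This means that multiplication by one of the residues $\pm q$, say $q'$, preserves the set
$\{1,\dots,\frac{p-1}2\}$ modulo $p$. In particular $q'$ belongs to this set. If $q'\geq2$, the smallest integer $k$ with $kq'>p/2$ belongs to the set and satisfies $kq'<p$, a
contradiction. So $q'=1$, and $q\equiv-1$ since $q\not\equiv1$.

\medskip
We can now conclude. If $\eta=-1$, the exchange of the two coordinates normalizes $T$ and conjugates $g$ to $g'$. The minimal models are then isomorphic, and $X$ and $X'$ are
equivalent by lemma \ref{lemblowup}. If $\eta=1$, the minimal models are $X_p^+$ and $X_p^-$. $\square$

\begin{rem}
Theorem \ref{thtop} leaves aside the surfaces of dihedral type in which some real point is blown up. Their deformation classes are given by theorem \ref{thgeneral}. By the first
step, the surfaces related to one of them by a diffeomorphism as in theorem \ref{thtop} lie in at most $|Z/Z^0|\leq4$ deformation classes. We do not determine in general which of
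these classes are equivariantly diffeomorphic.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R.~Bott. A Lefschetz fixed point formula for elliptic complexes. II. Applications. {\em Ann. of Math.}, 88:451--491, 1968.

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven. {\em Compact complex surfaces}. Springer, second edition, 2004.

\bibitem{Bo} F.~A. Bogomolov. Classification of surfaces of class VII$_0$ with $b_2=0$. {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 40, 1976.

\bibitem{CF} F.~Catanese and P.~Frediani. Real hyperelliptic surfaces and the orbifold fundamental group. {\em J. Inst. Math. Jussieu}, 2, 2003.

\bibitem{DIK} A.~Degtyarev, I.~Itenberg and V.~Kharlamov. Finiteness and quasi-simplicity for symmetric K3-surfaces. {\em Duke Math. J.}, 122, 2004.

\bibitem{DK} A.~Degtyarev and V.~Kharlamov. Real rational surfaces are quasi-simple. {\em J. Reine Angew. Math.}, 551, 2002.

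\bibitem{Dl} G.~Dloussky. Structure des surfaces de Kato. {\em M\'em. Soc. Math. France}, 14, 1984.

\bibitem{Do} A.~Douady. Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e. {\em Ann. Inst. Fourier}, 16:1--95, 1966.

\bibitem{Fr} P.~Frediani. Real Kodaira surfaces. {\em Collect. Math.}, 55, 2004.

\bibitem{FN} A.~Fujiki and S.~Nakano. Supplement to ``On the inverse of monoidal transformation''. {\em Publ. Res. Inst. Math. Sci.}, 7, 1971/72.

\bibitem{FP} A.~Fujiki and M.~Pontecorvo. Anti-self-dual bihermitian structures on Inoue surfaces. {\em J. Differential Geom.}, 85, 2010.

\bibitem{In} M.~Inoue. On surfaces of class VII$_0$. {\em Invent. Math.}, 24:269--310, 1974.

\bibitem{Ka} M.~Kato. Compact complex manifolds containing ``global'' spherical shells. I. In {\em Proceedings of the International Symposium on Algebraic Geometry (Kyoto, 1977)}, pages 45--84. Kinokuniya, 1978.

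\bibitem{Khaled} Z.~Khaled. Real structures on primary Hopf surfaces. arXiv:2310.05265.

\bibitem{KT} Z.~Khaled and A.~Teleman. On the classification of Inoue surfaces. arXiv:2406.15158.

\bibitem{Kh} V.~Kharlamov. Overview of topological properties of real algebraic surfaces. arXiv:math/0502127.

\bibitem{Ko1} K.~Kodaira. On stability of compact submanifolds of complex manifolds. {\em Amer. J. Math.}, 85:79--94, 1963.

\bibitem{Ko2} K.~Kodaira. On the structure of compact complex analytic surfaces. II. {\em Amer. J. Math.}, 88:682--721, 1966.

\bibitem{Ku} M.~Kuranishi. New proof for the existence of locally complete families of complex structures. In {\em Proceedings of the Conference on Complex Analysis (Minneapolis, 1964)}, pages 142--154. Springer, 1965.

\bibitem{LYZ} J.~Li, S.-T. Yau and F.~Zheng. On projectively flat Hermitian manifolds. {\em Comm. Anal. Geom.}, 2, 1994.

\bibitem{Li} X.~Li. On classification of class VII surfaces. arXiv:2612.13323.

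\bibitem{Na} I.~Nakamura. On surfaces of class VII$_0$ with curves. II. {\em T\^ohoku Math. J.}, 42:475--516, 1990.

\bibitem{OAI} OpenAI. Global spherical shells on minimal surfaces of class VII. Preprint, github.com/openai/math, 2026.

\bibitem{Se} D.~Segal. {\em Polycyclic groups}. Cambridge University Press, 1983.

\bibitem{Te} A.~Teleman. Projectively flat surfaces and Bogomolov's theorem on class VII$_0$ surfaces. {\em Internat. J. Math.}, 5:253--264, 1994.

\bibitem{We} J.~Wehler. Versal deformation of Hopf surfaces. {\em J. Reine Angew. Math.}, 328:22--32, 1981.

\end{thebibliography}

\end{document}
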